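\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\T{{\cal T}}
\def\ord{\operatorname{ord}}

\begin{document}

\begin{center}
{\large\bf Convex and rational bases of Pl\"ucker functions\\
are weakly separated}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\bf Abstract.} \small
Danilov, Karzanov and Koshevoy proved that the largest weakly separated
collections in $2^{[n]}$ are exactly those bases of tropical Pl\"ucker functions
that can be reached by flips from the standard basis. They conjectured that
no other bases exist. We replace reachability by intrinsic conditions. A
tropical basis is weakly separated as soon as all values of a function depend
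convexly on its values on the basis, or the corresponding minors generate the
field of all flag minors. We deduce the analog of the conjecture over the
positive rationals: if a positive rational Pl\"ucker function can be prescribed
arbitrarily on $\binom{n+1}{2}+1$ given sets, then these sets are weakly
separated. The same results hold for hyper-simplexes. The tropical conjecture
itself is proved for three-dimensional integer boxes and for the hyper-simplexes
$\Delta_n^2$; it remains open in general.
\end{quote}

\parskip=3pt

\section{Introduction}\label{sec:intr}

Let $D$ be either the Boolean cube $2^{[n]}$, where $[n]=\{1,\ldots,n\}$ and
$n>1$, or a hyper-simplex $\Delta_n^m=\{X\subseteq[n]\colon |X|=m\}$ with
$0<m<n$. Put $d:=\binom{n+1}{2}+1$ in the first case and $d:=m(n-m)+1$ in the
second. We abbreviate $X\cup\{i,j\}$ to $Xij$, and $\{p,p+1,\ldots,q\}$ to
$[p..q]$.

A function $g$ on $D$ with values in a semifield or a field is a {\em Pl\"ucker
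function} if it satisfies
\begin{align}
 g(Xik)\,g(Xj)&=g(Xij)\,g(Xk)+g(Xi)\,g(Xjk) &&\text{for } D=2^{[n]},\label{eq:P3}\\
 g(Xik)\,g(Xj\ell)&=g(Xij)\,g(Xk\ell)+g(Xi\ell)\,g(Xjk) &&\text{for } D=\Delta_n^m,
 \label{eq:P4}
\end{align}
for all $i<j<k$ (resp. $i<j<k<\ell$) outside $X$. Over the tropical semifield
$(\R,\max,+)$, such functions are called {\em TP-functions}.

\medskip\noindent{\bf Definition.}
A collection $B\subseteq D$ is a {\em basis over a semifield} $P$ if each map
$B\to P$ extends to exactly one Pl\"ucker function $D\to P$. A basis over the
tropical semifield is a {\em TP-basis}.
\medskip

The simplest example is the {\em standard} basis, which for the cube consists of
the intervals. If a basis contains the four sets on the right of a relation and
one of the two sets on the left, then exchanging that set for the other one gives
a new basis. This is a {\em flip}. Bases reachable by flips from the standard
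one are called {\em semi-normal}.

Following Leclerc and Zelevinsky~\cite{LZ}, sets $X,Y$ are {\em weakly
separated} if, possibly after interchanging them, $|X|\le|Y|$ and no element of
$X-Y$ lies between two elements of $Y-X$. A collection of pairwise weakly
separated members of $D$ has size at most $d$, and is called {\em largest} if
its size is $d$. The main theorem of Danilov, Karzanov and
Koshevoy~\cite{DKK} identifies the semi-normal TP-bases with the largest weakly
separated collections (and, for the cube, with the spectra of certain wirings
and tilings). That paper also conjectures that there are no {\em wild}
TP-bases, i.e., that all TP-bases of the cube are semi-normal.

(This theorem has since been strengthened in several ways. Every inclusion-wise
maximal weakly separated collection is largest~\cite{DKK-max,OPS}. Connectedness
by flips extends to positroids~\cite{OPS} and to collections with prescribed
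members~\cite{OS}. The largest collections in $\Delta_n^m$ are exactly the
clusters of the Grassmannian that consist of Pl\"ucker
coordinates~\cite{Sc,OPS}. In these results the collection is assumed from the
outset either to be weakly separated or to be reachable by mutations. As far
as we know, weak separation has not been deduced from the parametrizing
properties of a collection alone.)

Our goal is to make such a deduction. Let $M_X$ be the minor of a generic
$n\times n$ matrix with row set $[|X|]$ and column set $X$. As the empty set
occurs in no relation, we let $M_\emptyset$ be one more indeterminate. Let $K$ be
the field generated over $\Q$ by all $M_X$, $X\in D$.

\medskip\noindent{\bf Definitions.}
A TP-basis $B$ is {\em convex} if, for each $X\in D$, the value $f(X)$ of a
TP-function $f$ is a convex function of $f|_B\in\R^B$. A collection $B$ is {\em
rational} if $|B|=d$ and the minors $M_X$, $X\in B$, generate $K$. It is a {\em
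positivity test} if every nowhere zero real Pl\"ucker function that is positive
on $B$ is positive on $D$.
\medskip

Convexity is the tropical form of the Laurent phenomenon; for the standard
basis it was established in~\cite{DKK-08}. Our main result is as follows.

\medskip\noindent{\bf Theorem A} (main)
{\em For $B\subseteq D$, the following are equivalent:

{\rm(i)} $B$ is a largest weakly separated collection, i.e., a semi-normal basis;

{\rm(ii)} $B$ is a basis over every semifield;

{\rm(iii)} $|B|\ge d$, and every map $B\to\Q_{>0}$ extends to at least one
Pl\"ucker function $D\to\Q_{>0}$;

{\rm(iv)} $B$ is rational and is a positivity test;

{\rm(v)} $B$ is rational, and no nonzero TP-function vanishes on $B$;

{\rm(vi)} $B$ is a convex TP-basis.}
\medskip

That (i) implies the other statements follows from the works cited above. What
is new is that each of (ii)--(vi) implies (i). For instance, by (iv), {\em if all
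minors $M_X$ are subtraction-free rational expressions in $d$ of them, then the
corresponding $d$ sets are weakly separated}. This includes the fact that a
cluster of Pl\"ucker coordinates is weakly separated, but it needs no cluster
structure.

By Theorem~A, a wild TP-basis could be neither rational nor convex, and the
conjecture of~\cite{DKK} is equivalent to the convexity of all TP-bases. We do
not prove this in general. We do prove the conjecture for two infinite families
of domains. The first consists of the natural domains of the tropical octahedron
recurrence (slices are defined in Section~\ref{sec:defin}).

\medskip\noindent{\bf Theorem B}
{\em For any slice in $\Z^4$, in particular for any three-dimensional integer
box, and for any hyper-simplex $\Delta_n^2$, all TP-bases are weakly separated
and are connected to each other by flips.}
\medskip

Section~\ref{sec:defin} recalls the known facts that we need and states the two
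theorems on which Theorem~A rests. Section~\ref{sec:elem} gives two lemmas on
TP-functions. Theorem~B is proved in Section~\ref{sec:low}. It serves as the base
of an induction in Section~\ref{sec:convex}, which gives (vi)$\to$(i). The
implications (i)$\to$(ii)$\to$(iii)$\to$(iv)$\to$(v) are proved in
Section~\ref{sec:pos}, and (v)$\to$(vi) in Section~\ref{sec:rat}.
Section~\ref{sec:concl} comments on what is left of the conjecture.

\section{Slices and minors}\label{sec:defin}

\subsection{Slices}

Our induction requires the more general domains of~\cite{DKK-08}. A {\em slice} in
$\Z^n$ is a nonempty set
$$
 S=\{x\in\Z^n\colon 0\le x\le a,\ x_1+\ldots+x_n=m\},\qquad a\in\Z_+^n .
$$
Write $1_i$ for the $i$-th unit vector and $yij$ for $y+1_i+1_j$. A {\em
cortege} $(y;i,j,k,\ell)$ consists of $y\in\Z^n$ and indices $i<j<k<\ell$ such
that all six points in the relation
\begin{equation}\label{eq:TP}
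 f(yik)+f(yj\ell)=\max\{f(yij)+f(yk\ell),\ f(yi\ell)+f(yjk)\}
\end{equation}
belong to $S$. The set of functions $f\colon S\to\R$ satisfying~\eqref{eq:TP} for
all corteges is denoted by $\T(S)$, and its members are again called
TP-functions. TP-bases, convexity and flips are defined as before.

Points $x,y\in S$ {\em cross} if $x-y$ has nonzero entries of alternating signs
at some positions $i<j<k<\ell$. A subset of $S$ without crossing pairs is {\em
weakly separated}. All these notions are invariant under cyclic shifts and
reversal of the coordinates.

A hyper-simplex is a slice. An integer box $\{x\in\Z^n\colon 0\le x\le a\}$, in
particular the cube, becomes a slice in $\Z^{n+1}$ when we append the coordinate
$\sum_i(a_i-x_i)$. The relations~\eqref{eq:TP} with $\ell=n+1$ are then the
tropical form of~\eqref{eq:P3}, and they imply the remaining ones by
\cite[Proposition~2.2]{DKK-08}. So the TP-functions stay the same. It is
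immediate from the definitions that the two meanings of weak separation agree
on $D$.

\begin{theorem}\label{tm:convex}
Every convex TP-basis of a slice is weakly separated.
\end{theorem}

\subsection{Minors}

The {\em standard} and {\em co-standard} collections in $2^{[n]}$ consist of the
intervals (including $\emptyset$) and of their complements, respectively. In
$\Delta_n^m$ both contain the intervals of size $m$. In addition, the former
contains the $m$-sets $[1..p]\cup[q..r]$, and the latter contains the $m$-sets
$[p..q]\cup[r..n]$. Each of these collections has $d$ members. We use the
following known facts.

\begin{itemize}
\item[(F1)] The $M_X$ are pairwise non-proportional irreducible polynomials, and
$X\mapsto M_X$ is a Pl\"ucker function.
\item[(F2)] Let $C$ be the standard or co-standard collection. The minors $M_Y$,
$Y\in C$, are algebraically independent, and each $M_X$ is a Laurent polynomial
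$L_X$ in them with positive integer coefficients. The collection $C$ is a basis
over every semifield, and $g(X)=L_X(g|_C)$ for every Pl\"ucker function $g$ with
values in a semifield or in $\R-\{0\}$. (See~\cite{BFZ,DKK-08,Sc,SW}. The
co-standard case follows from the standard one by complementation or reversal.)
\item[(F3)] The largest weakly separated collections in $D$ are exactly the
collections reachable by flips from the standard
one~\cite[Theorem~A and Appendix]{DKK}.
\end{itemize}

The sets common to the standard and co-standard collections will be called {\em
boundary} sets. They are the initial and final intervals in the cube, and the
cyclic intervals in $\Delta_n^m$. A boundary set never occurs on the left
of~\eqref{eq:P3} or~\eqref{eq:P4}. Hence the function equal to $-1$ on it and to
$0$ elsewhere is a TP-function. Therefore,
\begin{equation}\label{eq:bound}
\text{if no nonzero TP-function vanishes on $B$, then $B$ contains all boundary sets.}
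\end{equation}

\begin{theorem}\label{tm:rat}
Let $B\subseteq D$ be rational, and let no nonzero TP-function vanish on $B$. Then
each $M_X$ is a Laurent polynomial in the minors $M_Y$, $Y\in B$, and $B$ is a
convex TP-basis.
\end{theorem}

\section{Elementary properties of TP-functions}\label{sec:elem}

Fix a slice $S$ and put $\T:=\T(S)$.

\smallskip
{\bf 1.} Specifying which term attains the maximum in each relation, we see that
$\T$ is a finite union of rational polyhedral cones. So for a TP-basis $B$, the
map $\phi\colon\R^B\to\T$ inverse to the restriction is continuous, piecewise
linear and positively homogeneous, and $|B|=\dim\T$. In particular, all TP-bases
of $D$ have size $d$.

For $f\in\T$, let $\T_f$ be the set of functions $g$ such that
$f+\epsilon g\in\T$ for all small $\epsilon>0$. This set is defined by the
relations~\eqref{eq:TP} in which we delete each term that fails to attain the
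maximum for $f$.

\begin{lemma}\label{lm:tangent}
For a TP-basis $B$ and $f\in\T$, the restriction map $\T_f\to\R^B$ is bijective.
If $B$ is convex, then each value $g(x)$ of $g\in\T_f$ is a convex function of
$g|_B$.
\end{lemma}
\begin{proof}
For $b\in\R^B$, the function $(\phi(f|_B+\epsilon b)-f)/\epsilon$ does not depend
on $\epsilon$ when $\epsilon>0$ is small. It is the unique member of $\T_f$ with
restriction $b$. Convexity in $b$ is preserved in the limit $\epsilon\to0$.
\end{proof}

{\bf 2.} The values of TP-functions satisfy no linear relation. For
hyper-simplexes this is known from Early's planar basis (see~\cite{E}
and~\cite[Section~3]{EL}). The proof below uses functions of the same kind.

\begin{lemma}\label{lm:span}
The set $\T$ spans the vector space $\R^S$.
\end{lemma}
\begin{proof}
For integers $c_0,\ldots,c_n$, put
$h_c(x):=\min_{0\le r\le n}(x_1+\ldots+x_r-c_r)$. We claim that $h_c\in\T$.
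Take a cortege and consider the terms of this minimum for $x=yj\ell$. Let
$\alpha,\beta,\gamma$ be their minima over $i\le r<j$, over $j\le r<k$ and over
$k\le r<\ell$, and let $\delta$ be the minimum over the remaining $r$. Then
\begin{align*}
 h_c(yj\ell)&=\min\{\alpha,\beta,\gamma,\delta\}, &
 h_c(yik)&=\min\{\alpha+1,\beta,\gamma+1,\delta\},\\
 h_c(yk\ell)&=\min\{\alpha,\beta-1,\gamma,\delta\}, &
 h_c(yij)&=\min\{\alpha+1,\beta+1,\gamma+1,\delta\},\\
 h_c(yi\ell)&=\min\{\alpha+1,\beta,\gamma,\delta\}, &
 h_c(yjk)&=\min\{\alpha,\beta,\gamma+1,\delta\}.
\end{align*}
Subtracting a constant, assume that $h_c(yj\ell)=0$. If $\beta=0$ or $\delta=0$,
both sides of~\eqref{eq:TP} equal $0$. Otherwise $\min\{\alpha,\gamma\}=0$, and
both sides equal $1$. This proves the claim.

Now fix $z\in S$ and put $c_r:=z_1+\ldots+z_r$. Then $h_c\le0$, and $h_c(x)=0$
exactly when $x$ dominates $z$, i.e., when all partial sums of $x$ are at least
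those of $z$. For $c':=(0,c_1-1,\ldots,c_n-1)$ we have $h_{c'}=\min\{0,h_c+1\}$.
So $1+h_c-h_{c'}$ is the indicator function of the set of points dominating $z$.
It lies in the span of $\T$, as constants belong to $\T$. Since dominance is a
partial order, these indicator functions form a basis of $\R^S$.
\end{proof}

\section{Polygons and slices in $\Z^4$}\label{sec:low}

In this section we prove Theorem~B. Convexity is not assumed here.

\subsection{Polygons}

Regard the members of $\Delta_N^2$, $N\ge3$, as the sides and diagonals of a
convex $N$-gon. A TP-function on $\Delta_N^2$ that vanishes on the sides is
called a (tropical) {\em frieze}; cf.~\cite{Pr}. By (F2) and (F3), the friezes are
parametrized by their values on the $N-3$ diagonals of any triangulation.

\begin{lemma}\label{lm:vertex}
For every frieze $h$, there is a vertex $v$ with $h(vw)\ge0$ for all $w\ne v$.
\end{lemma}
\begin{proof}
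Call an interval $[i..k]$ with $k-i\ge2$ {\em closed} if, for each $v$ with
$i<v<k$, the minimum of $h(vw)$ over $w\ne v$ is attained at some $w\in[i..k]$.
The interval $[1..N]$ is closed. Take a minimal closed interval $[i..k]$. Among
the pairs in it other than $\{i,k\}$, choose a pair $i'<k'$ with the least value
of $h$. If $h(i'k')\ge0$, then $v=i+1$ is as required.

Suppose that $h(i'k')<0$; then $k'-i'\ge2$. For $i'<v<k'$ and
$w\in[i..k]-[i'..k']$, we have
$$
 h(vw)+h(i'k')=\max\{h(vi')+h(wk'),\ h(vk')+h(wi')\}.
$$
At least one of the pairs $wk',wi'$ differs from $\{i,k\}$, so its value is at
least $h(i'k')$. Hence $h(vw)\ge\min\{h(vi'),h(vk')\}$. Thus $[i'..k']$ is closed,
contrary to the minimality of $[i..k]$.
\end{proof}

\begin{prop}\label{pr:polygon}
Let $E$ be a set of $N-3$ diagonals such that each frieze is determined by its
values on $E$. Then $E$ is a triangulation.
\end{prop}
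\begin{proof}
We use induction on $N$, the case $N=3$ being trivial. Restriction to $E$ is a
continuous, positively homogeneous injection $\R^{N-3}\to\R^{N-3}$. By invariance
of domain its image contains a neighborhood of $0$, so it is surjective. Take the
frieze equal to $-1$ on $E$. Lemma~\ref{lm:vertex} gives a vertex $v$ that meets
no member of $E$.

Let $e$ be the diagonal joining the two neighbors of $v$. Let $h$ be $-1$ on $e$,
$1$ on the diagonals at $v$, and $0$ elsewhere. Then $h$ is a frieze. Indeed, in
a quadrilateral avoiding $v$, the pair $e$ can occur only as a side, and both
sides of the relation equal $0$. In a quadrilateral containing $v$, both sides
equal $0$ if $e$ is its diagonal, and $1$ otherwise.

Since $h\ne0$, it cannot vanish on $E$. So $e\in E$. Every frieze of the polygon
obtained by deleting $v$ extends to a frieze of the $N$-gon that vanishes on $e$.
It is therefore determined by its values on $E-\{e\}$, and induction applies.
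\end{proof}

A TP-basis of $\Delta_n^2$ has $2n-3$ members and contains all sides,
by~\eqref{eq:bound}. So Proposition~\ref{pr:polygon} and (F3) give Theorem~B for
$\Delta_n^2$.

\subsection{Slices in $\Z^4$}

Let $B$ be a TP-basis of a slice $S\subset\Z^4$. We use the coordinates
$$
 u:=x_1+x_2,\qquad v:=x_1+x_4,\qquad t:=x_1+x_3,
$$
and call $t$ the {\em height}. A {\em column} is a nonempty set consisting of all
points of $S$ with given $(u,v)$. Consecutive points of a column differ by
$(1,-1,1,-1)$. Two columns are {\em adjacent} if their pairs $(u,v)$ differ by
a unit vector. Relation~\eqref{eq:TP} becomes
\begin{multline}\label{eq:oct}
 f(u,v,t+1)+f(u,v,t-1)=\max\{f(u+1,v,t)+f(u-1,v,t),\\
 f(u,v+1,t)+f(u,v-1,t)\}.
\end{multline}
There is one such relation for each pair of consecutive points in a column. We
call it a relation {\em at} $(u,v)$. Below, $[s]_+$ stands for $\max\{s,0\}$.

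\begin{lemma}\label{lm:column}
Each column contains exactly one point of $B$.
\end{lemma}
\begin{proof}
By~\eqref{eq:oct} and induction on the height, a TP-function is a piecewise
linear function of its values at the lowest points of the columns. So
$|B|=\dim\T(S)$ is at most the number of columns, and it suffices to show that
each column meets $B$.

Translate the coordinates so that the given column is at $(0,0)$, and put
\begin{align*}
 \Psi(u,v):={}&[u-1]_+[v+1]_+ +[1-u]_+[v-1]_+\\
  &+[-u-1]_+[1-v]_+ +[u+1]_+[-v-1]_+ .
\end{align*}
The second difference of $\Psi$ in $u$ is positive on
$\{u=1,\,v\ge0\}\cup\{u=-1,\,v\le0\}$ and zero elsewhere. Its second difference
in $v$ is positive on $\{v=-1,\,u\ge0\}\cup\{v=1,\,u\le0\}$ and zero elsewhere.
These two sets are disjoint, so $f:=-\Psi$ is a TP-function.

In the relations defining $\T_f$, the first term of the maximum is deleted at
$(\pm1,0)$, and the second is deleted at $(0,\pm1)$. Thus the points of our column
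occur only in the relations at $(0,0)$. It follows that the function equal to
$(-1)^{x_1}$ on this column and to $0$ elsewhere belongs to $\T_f$. By
Lemma~\ref{lm:tangent}, it cannot vanish on $B$.
\end{proof}

\begin{lemma}\label{lm:adjacent}
The heights of the points of $B$ in adjacent columns differ by $1$.
\end{lemma}
\begin{proof}
By the symmetry $x_2\leftrightarrow x_4$, we may assume that both columns lie
in a layer $u=u_0$. In the coordinates $(x_1,x_4)$ this layer is a rectangle.
Translate it to $\{(p,q)\colon 0\le p\le P,\ 0\le q\le Q\}$. Its columns are the
lines $p+q={\rm const}$, and its height function is $p-q$ plus a constant. The
assertion is clear if $PQ=0$, so let $P,Q\ge1$.

The function $f:=-[\,|u-u_0|-1]_+$ belongs to $\T(S)$. In the relations defining
$\T_f$, the first term is deleted wherever $u=u_0\pm1$. Hence $\T_f$ contains every
function $g$ that is supported on the layer and satisfies
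\begin{equation}\label{eq:layer}
 g(p+1,q)+g(p,q+1)=\max\{0,\ g(p,q)+g(p+1,q+1)\}.
\end{equation}

Consider a polygon with $N=P+Q+2$ vertices $r_0,\ldots,r_P,c_Q,\ldots,c_0$, in
this cyclic order. For any frieze $h$, the function $g(p,q):=h(r_pc_q)$
satisfies~\eqref{eq:layer}. It determines $h$, because the chords $r_pc_q$
include a triangulation. By Lemma~\ref{lm:column}, the layer contains $P+Q+1$
points of $B$. Two of them are $(0,0)$ and $(P,Q)$, which correspond to sides. The
others correspond to $N-3$ diagonals. By Lemma~\ref{lm:tangent}, the values on
these diagonals determine $g$, and hence $h$. By Proposition~\ref{pr:polygon},
no two of these diagonals cross.

So any points $(p,q),(p',q')$ of $B$ in the layer satisfy $(p'-p)(q'-q)\ge0$.
When $p'+q'=p+q+1$, this forces $(p',q')$ to be $(p+1,q)$ or $(p,q+1)$.
\end{proof}

We can now finish the proof of Theorem~B. For $x,y\in S$, let
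$\bar u,\bar v,\bar t$ be the values of $u,v,t$ on $e:=x-y$. The four numbers
$\bar t\pm\bar u\pm\bar v$ are $2e_1,-2e_2,2e_3,-2e_4$, in some order. Hence
\begin{equation}\label{eq:cone}
 x\text{ and }y\text{ cross}\iff |\bar t|>|\bar u|+|\bar v| .
\end{equation}

Suppose that $B$ has a crossing pair, and choose one with $|\bar u|+|\bar v|$
minimum. We may assume that $e$ has the signs $+,-,+,-$. By Lemma~\ref{lm:column}
and symmetry, we may also assume that $\bar u\ne0$. Both $x-1_1+1_4$ and
$x+1_2-1_3$ belong to $S$. Their columns are adjacent to that of $x$, and one of
them is closer to the column of $y$. By Lemma~\ref{lm:adjacent}
and~\eqref{eq:cone}, the point of $B$ in this column still crosses $y$. This
contradicts the minimality, so $B$ is weakly separated.

Finally, among the points of $B$ that are not lowest in their columns, take one
of maximum height $t$, if there is any. Each of the four adjacent columns has a
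point of height $t-1$. These four points belong to $B$, by
Lemma~\ref{lm:adjacent} and the maximality of $t$. So a flip lowers the chosen
point. Repeating this, we transform $B$ into the set of lowest points of the
columns. Theorem~B is proved.

\section{From convex bases to weakly separated collections}\label{sec:convex}

In this section we prove Theorem~\ref{tm:convex}. For a slice $S\subset\Z^n$,
$n\ge5$, put $\pi(x):=(x_1,\ldots,x_{n-2},x_{n-1}+x_n)$. Then $S':=\pi(S)$ is a
slice. For the cube, $\pi$ is the projection $X\mapsto X-\{n\}$ that deletes the
last element, which is applied to weakly separated collections in~\cite{LZ,DKK}.
The point of the next assertion is that convexity can take the place of weak
separation in such an induction.

\begin{prop}\label{pr:merge}
If $B$ is a convex TP-basis of $S$, then $B':=\pi(B)$ is a convex TP-basis of
$S'$.
\end{prop}
\begin{proof}
Call $(x_1,\ldots,x_{n-2})$ the {\em head} and $\tau(x):=(x_{n-1},x_n)$ the {\em
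tail} of $x\in S$. For each value $s$ taken by $x_{n-1}+x_n$ on $S$, fix one tail
with sum $s$. Let $A$ be the vector space of real functions on $\tau(S)$ that
vanish on the fixed tails. The proof has three steps.

\smallskip
1) Put $f(x):=-(x_{n-1}+x_n)^2$. We assert that $f\in\T(S)$ and that
\begin{equation}\label{eq:split}
 (\alpha,g')\mapsto g:=\alpha\circ\tau+g'\circ\pi
 \quad\text{is a bijection}\quad A\times\T(S')\to\T_f .
\end{equation}
If $(k,\ell)\ne(n-1,n)$, then any function of the tail contributes equally to
the three sums in~\eqref{eq:TP}. If $(k,\ell)=(n-1,n)$, then for $f$ the second
term of the maximum equals the left side, and the first term is smaller by $2$.
So $f\in\T(S)$. Moreover, $\T_f$ is defined by the relations~\eqref{eq:TP} with
$(k,\ell)\ne(n-1,n)$ together with
\begin{equation}\label{eq:add}
 g(yik)+g(yj\ell)=g(yi\ell)+g(yjk)\qquad\text{for }(k,\ell)=(n-1,n).
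\end{equation}

The part of $S$ with a given $s$ is the product of a slice of heads and a slice
of tails, and any slice is connected by steps $1_i-1_j$. So~\eqref{eq:add} says
exactly that, on each such part, $g$ is a function of the head plus a function of
the tail. Equivalently, $g=\alpha\circ\tau+g'\circ\pi$ for unique $\alpha\in A$ and
$g'\colon S'\to\R$. The remaining relations do not involve $\alpha$, and their
corteges project onto the set of all corteges of $S'$. So they say that
$g'\in\T(S')$. This gives~\eqref{eq:split}.

\smallskip
2) By Lemma~\ref{lm:tangent}, we may regard $g\in\T_f$, and hence $\alpha$ and
$g'$, as functions of $b:=g|_B\in\R^B$. We claim that $\alpha$ is {\em linear} in
$b$.

Every tail $\sigma$ is the tail of some point of $B$. Indeed, the indicator
function of $\tau^{-1}(\sigma)$ belongs to $\T_f$, so it cannot vanish on $B$.
Now let $\sigma,\sigma'$ be tails with the same sum. Take $x\in B$ with tail
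$\sigma$, and let $x'\in S$ have the same head and the tail $\sigma'$. Then
$$
 \alpha(\sigma')-\alpha(\sigma)=g(x')-b(x),
$$
which is convex in $b$ by Lemma~\ref{lm:tangent}. Interchanging $\sigma$ and
$\sigma'$ shows that this difference is also concave. As it vanishes at $b=0$, it
is linear. Taking for $\sigma$ a fixed tail proves the claim.

\smallskip
3) For $x\in B$, the value $g'(\pi(x))=b(x)-\alpha(\tau(x))$ is now linear in $b$
as well. So the image of the restriction map $\T(S')\to\R^{B'}$ is the image of
a linear map $\R^B\to\R^{B'}$, and hence is a linear subspace. By
Lemma~\ref{lm:span}, it is all of $\R^{B'}$.

For $g'\in\T(S')$, the function $g'\circ\pi$ belongs to $\T_f$, and its
restriction to $B$ is a linear function of $g'|_{B'}$. By
Lemma~\ref{lm:tangent}, the values of $g'$ are determined by $g'|_{B'}$ and depend
on it convexly. Thus $B'$ is a convex TP-basis.
\end{proof}

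\begin{proof}[Proof of Theorem~\ref{tm:convex}]
We use induction on $n$. For $n\le3$ there are no crossing pairs, and the case
$n=4$ is covered by Theorem~B. Let $n\ge5$, and suppose that $x,y\in B$ cross.

If two cyclically adjacent entries of $x-y$ have a nonnegative product, shift
the coordinates so that these entries are the last two. An alternating quadruple
uses at most one of them, so $\pi(x)$ and $\pi(y)$ cross. Otherwise the signs of
$x-y$ alternate strictly around the cycle. Then $n\ge6$, and the first four
entries show that $\pi(x)$ and $\pi(y)$ cross. In both cases
Proposition~\ref{pr:merge} contradicts the induction hypothesis.
\end{proof}

Since a TP-basis of $D$ has $d$ members, we obtain (vi)$\to$(i) in Theorem~A.

\section{From positive solutions to rational collections}\label{sec:pos}

In this section we prove the chain of implications from (i) to (v). Let $C$ be
the standard collection and $\xi=(\xi_1,\ldots,\xi_d)$ its minors. Let $\zeta$
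be the tuple of minors corresponding to $B$. By (F2), a polynomial identity
among the minors holds for every nowhere zero real Pl\"ucker function.

\medskip\noindent{\bf (i)$\to$(ii)$\to$(iii).}
A flip transforms a basis over a semifield into another one. So (ii) follows
from (F2) and (F3). Given (ii), the tropical semifield yields $|B|=d$, and the
semifield $\Q_{>0}$ yields the rest of (iii).

\medskip\noindent{\bf (iii)$\to$(iv).}
A polynomial relation among the entries of $\zeta$ would hold on all of
$\Q_{>0}^B$. So these entries are algebraically independent. Hence $|B|=d$, and
$K=\Q(\xi)$ is algebraic over $\Q(\zeta)$.

Suppose that some $\xi_i$ is not in $\Q(\zeta)$. Then $H(\zeta,\xi_i)=0$ for an
irreducible polynomial $H(\zeta,T)$ over $\Q$ of degree at least $2$ in $T$. By
Hilbert's irreducibility theorem, the points $b\in\Q^d$ for which $H(b,T)$ is
irreducible over $\Q$ and has the same degree in $T$ are dense in $\R^d$
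(see~\cite[Chapter~9, \S2]{La}). Choose such a point with positive entries.
By (iii), it extends to a positive rational Pl\"ucker function, whose value
corresponding to $\xi_i$ is a rational root of $H(b,T)$. This contradiction
shows that $B$ is rational.

Write $\xi_i=P_i(\zeta)/Q_i(\zeta)$ with polynomials $P_i,Q_i$. By (iii),
\begin{equation}\label{eq:positive}
 P_i(b)/Q_i(b)>0\qquad\text{for all } b\in\Q_{>0}^d \text{ with } Q_i(b)\ne0 .
\end{equation}
Suppose that a nowhere zero real Pl\"ucker function $g$ is positive on $B$ but
not on $D$. By (F2), some coordinate of $g|_C$, say the $i$-th, is negative.
Choose a rational point close to $g|_C$ at which the nonzero Laurent polynomial
$Q_i(\zeta(\xi))$ does not vanish. The value $b$ of $\zeta$ at this point
violates~\eqref{eq:positive}. So $B$ is a positivity test.

\medskip\noindent{\bf (iv)$\to$(v).}
Suppose that a nonzero TP-function $f$ vanishes on $B$. The TP-functions
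vanishing on $B$ form a finite union of rational cones. So we may assume that
$w:=f|_C$ is a primitive integer vector; then some $w_i$ is odd. Substitute
$\xi_j=\lambda^{w_j}$ for all $j$. By (F2), each $L_X$ becomes a Laurent polynomial
in $\lambda$ with positive coefficients and of degree $f(X)$. For negative
$\lambda$ of large absolute value, its sign is $(-1)^{f(X)}$. We obtain a nowhere
zero Pl\"ucker function that is positive on $B$ and has a negative value, contrary
to (iv).

\section{From rational collections to convex bases}\label{sec:rat}

In this section we prove Theorem~\ref{tm:rat}, which gives the remaining
implication (v)$\to$(vi). The idea is to compare the logarithmic volume forms of
two coordinate systems. The principle that tropical points correspond to the
poles of such a form comes from the geometry of log Calabi--Yau varieties
(see~\cite{GHK}); we prove directly the part that we need.

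A {\em coordinate system} is a tuple of $d$ generators of $K$ over $\Q$; its
entries are algebraically independent. Given a coordinate system $\zeta$ and
$w\in\Z^d$, the weighted degree of a nonzero polynomial
$\sum c_\gamma\zeta^\gamma$ is $\max\{w\cdot\gamma\colon c_\gamma\ne0\}$. It
extends to a homomorphism $\deg\colon K^*\to\Z$. We call such a homomorphism
{\em monomial in} $\zeta$. For two coordinate systems, put
$$
 J(\xi,\zeta):=\det\Big(\frac{\zeta_j}{\xi_i}\,
 \frac{\partial\xi_i}{\partial\zeta_j}\Big)_{i,j}.
$$
By the chain rule, $J(\xi,\zeta)J(\zeta,\xi)=1$.

\begin{lemma}\label{lm:degree}
If $\deg$ is monomial in $\zeta$, then $\deg J(\xi,\zeta)\le0$. In the case of
equality, $\deg$ is also monomial in $\xi$.
\end{lemma}
\begin{proof}
Replace each $\zeta_j$ by $\lambda^{w_j}\zeta_j$ and expand in powers of
$\lambda^{-1}$. Then $\xi_i$ becomes
$\lambda^{\deg\xi_i}(\bar\xi_i+O(\lambda^{-1}))$ with $\bar\xi_i\in K^*$. The
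operators $\zeta_j\,\partial/\partial\zeta_j$ commute with this substitution. So
$J(\xi,\zeta)$ becomes
$$
 \det\Big(\frac{\zeta_j}{\bar\xi_i}\,
 \frac{\partial\bar\xi_i}{\partial\zeta_j}\Big)+O(\lambda^{-1}),
$$
which gives the inequality. In the case of equality the last determinant is
nonzero, so the $\bar\xi_i$ are algebraically independent. Then the terms of top
degree in a polynomial in $\xi$ cannot cancel, i.e., $\deg$ is monomial in $\xi$.
\end{proof}

From now on, let $B$ be as in Theorem~\ref{tm:rat}, and let $\zeta$ consist of its
minors. Let $\xi$ consist of the minors of $C$, where $C$ is {\em either} the
standard {\em or} the co-standard collection. By (F2),
\begin{equation}\label{eq:val}
\begin{gathered}
\text{the integer-valued TP-functions are exactly the functions}\\
\text{$X\mapsto\deg M_X$, where $\deg$ is monomial in $\xi$.}
\end{gathered}
\end{equation}

\begin{lemma}\label{lm:const}
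$J:=J(\xi,\zeta)$ is a nonzero constant.
\end{lemma}
\begin{proof}
It suffices to show that $J$ is a Laurent polynomial in $\zeta$. Indeed, all its
weighted degrees are nonpositive by Lemma~\ref{lm:degree}, so it must then be
constant.

Suppose that $J$ has a pole along an irreducible polynomial $p\in\Q[\zeta]$ that
is not proportional to a variable. Write $\ord$ for the order along $p$, and
$\nabla$ for the row of operators $\zeta_j\,\partial/\partial\zeta_j$. For
$\eta\in K^*$, the row $\nabla\eta/\eta$ equals $(\ord\eta)\nabla p/p$ plus a row
that is regular along $p$. Hence some $\xi_i$ has nonzero order.

Replace $\xi$ by a tuple $\eta$ of Laurent monomials in $\xi$, with exponent
matrix in $GL_d(\Z)$, such that $\ord\eta_1\ne0$ and $\ord\eta_i=0$ for $i>1$. This
changes $J$ at most by a sign. The presence of the pole now means that the rows
$\nabla p,\nabla\eta_2,\ldots,\nabla\eta_d$ are linearly independent over the
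residue field of $p$.

It follows that the residues of $\eta_2,\ldots,\eta_d$ are algebraically
independent over $\Q$. For otherwise take a nonzero polynomial $H$ of least
degree that vanishes on them. Then $H(\eta_2,\ldots,\eta_d)=ph$ with $h$ regular
along $p$, whence
$$
 \sum_{i>1}\frac{\partial H}{\partial\eta_i}\,\nabla\eta_i\equiv h\,\nabla p
 \pmod p .
$$
So all partial derivatives of $H$ vanish on the residues, contrary to the choice
of $H$.

Thus every nonzero Laurent polynomial in $\eta_2,\ldots,\eta_d$ has order $0$.
Expanding in powers of $\eta_1$, we see that $-\ord$ is monomial in $\eta$, and
therefore in $\xi$. By~\eqref{eq:val}, $X\mapsto-\ord M_X$ is a TP-function. It is
not identically zero on $C$, and it vanishes on $B$ since $p$ divides no
$\zeta_j$. This contradicts the hypothesis on $B$.
\end{proof}

\begin{lemma}\label{lm:laurent}
Each $M_X$ is a Laurent polynomial in $\zeta$.
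\end{lemma}
\begin{proof}
Let $\Lambda:=\Q[\xi_1^{\pm1},\ldots,\xi_d^{\pm1}]$; this ring contains all
$M_Y$, $Y\in D$. Let $R$ be the polynomial ring over $\Q$ in $M_\emptyset$ and the
entries of the generic matrix.

Each $\zeta_j$ is a unit or a prime of $\Lambda$. Indeed, a factorization of
$\zeta_j$ in $\Lambda$ gives an equality $\zeta_j\xi^\gamma=q_1(\xi)q_2(\xi)$ in
$R$, where $\gamma\ge0$ and $q_1,q_2$ are polynomials. By (F1) and unique
factorization in $R$, one of $q_1(\xi),q_2(\xi)$ is proportional to a monomial in
$\xi$, and so is a unit of $\Lambda$.

Suppose that $M_X=P(\zeta)/Q(\zeta)$ in lowest terms, and that $Q$ has an
irreducible factor $p$ not proportional to a variable. Let $q$ be a prime of
$\Lambda$ dividing $p(\zeta)$. Then $q$ also divides $P(\zeta)=M_XQ(\zeta)$. So the
map $\xi\mapsto\zeta$ sends the hypersurface $\{q=0\}\subset({\mathbb C}^*)^d$ into
the set $\{p=P=0\}$, which has dimension at most $d-2$. Hence the ordinary
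Jacobian of this map vanishes on the hypersurface. By Lemma~\ref{lm:const}, this
Jacobian is a nonzero constant multiple of $\prod\zeta_j/\prod\xi_i$. Therefore $q$
divides some $\zeta_j$, and so equals $\zeta_j$ up to a unit.

Consequently, $p(\zeta)$ is proportional to a Laurent monomial in $\xi$ and
$\zeta$. So each of its irreducible factors in $R$ is a minor $M_Y$ with
$Y\in B\cup C$. This holds for both choices of $C$. By (F1), each such $Y$
belongs to $B$ or is a boundary set, and by~\eqref{eq:bound} it belongs to $B$ in
either case. Thus $p(\zeta)$ is proportional to a monomial in $\zeta$, contrary to
the choice of $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tm:rat}]
Let $\Gamma_X\subset\Z^B$ be the set of exponents in the Laurent expansion of
$M_X$ in $\zeta$. For $b\in\R^B$, define the function $\psi_b$ on $D$ by
$$
 \psi_b(X):=\max\{b\cdot\gamma\colon\gamma\in\Gamma_X\}.
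$$
It extends $b$, and its values are convex in $b$.

By Lemmas~\ref{lm:degree} and~\ref{lm:const}, a degree is monomial in $\zeta$ if
and only if it is monomial in $\xi$. So, by~\eqref{eq:val}, $\psi_b$ is a
TP-function for every integer $b$, and every integer-valued TP-function $f$
equals $\psi_{f|_B}$. Both statements extend to rational data by homogeneity.
They extend to real data by continuity, since the set of TP-functions is closed
and its rational points are dense in it. Thus $B$ is a convex TP-basis.
\end{proof}

This completes the proof of Theorem~A.

\section{Concluding remarks}\label{sec:concl}

\noindent{\bf Remark 1.}
In the proof that $\pi(B)$ is a TP-basis, convexity is used only in step~2 of
Proposition~\ref{pr:merge}. Without it, the same argument still shows that the
TP-functions on $S'$ are determined by their values on $\pi(B)$. So the full
conjecture of~\cite{DKK} would follow if, for every TP-basis $B$ of a slice, these
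values could be prescribed arbitrarily.

\medskip\noindent{\bf Remark 2.}
A proof of the full conjecture must use more than the formal properties of
cluster variables, because the analogous statement for cluster algebras is
false. In the Markov cluster algebra, consider the three cluster variables
$(\xi_j^2+\xi_k^2)/\xi_i$, where $\{i,j,k\}=\{1,2,3\}$. Their tropicalizations are
$z_i=2\max\{x_j,x_k\}-x_i$. On the cone $x_1\ge x_2\ge x_3$ we have
$$
 z_1=2x_2-x_1,\qquad z_2-z_1=3(x_1-x_2),\qquad z_3-z_2=x_2-x_3 .
$$
So this cone is mapped bijectively onto the cone $z_1\le z_2\le z_3$. By symmetry,
$x\mapsto z$ is a bijection of $\R^3$. Its linear pieces have determinant $\pm3$,
whereas those of a composition of mutations have determinant $\pm1$. Thus the
three variables form a tropical basis but not a cluster.

\begin{thebibliography}{99}

\bibitem{BFZ} A.~Berenstein, S.~Fomin and A.~Zelevinsky, Parametrizations of
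canonical bases and totally positive matrices, {\sl Adv. Math.} {\bf 122} (1996),
49--149.

\bibitem{DKK-08} V.~Danilov, A.~Karzanov and G.~Koshevoy, On bases of tropical
Pl\"ucker functions, arXiv:0712.3996.

\bibitem{DKK} V.~Danilov, A.~Karzanov and G.~Koshevoy, Pl\"ucker environments,
wiring and tiling diagrams, and weakly separated set-systems, {\sl Adv. Math.}
{\bf 224} (2010), 1--44.

\bibitem{DKK-max} V.~Danilov, A.~Karzanov and G.~Koshevoy, On maximal weakly
separated set-systems, {\sl J. Algebraic Combin.} {\bf 32} (2010), 497--531.

\bibitem{E} N.~Early, From weakly separated collections to matroid subdivisions,
{\sl Combinatorial Theory} {\bf 2} (2022).

\bibitem{EL} N.~Early and T.~Lam, Noncrossing duality and the geometry of
positive tropical linear spaces, arXiv:2604.25212.

\bibitem{GHK} M.~Gross, P.~Hacking and S.~Keel, Birational geometry of cluster
algebras, {\sl Algebr. Geom.} {\bf 2} (2015), 137--175.

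\bibitem{La} S.~Lang, {\sl Fundamentals of Diophantine Geometry}, Springer, 1983.

\bibitem{LZ} B.~Leclerc and A.~Zelevinsky, Quasicommuting families of quantum
Pl\"ucker coordinates, {\sl Amer. Math. Soc. Transl., Ser.~2} {\bf 181} (1998),
85--108.

\bibitem{OPS} S.~Oh, A.~Postnikov and D.~Speyer, Weak separation and plabic
graphs, {\sl Proc. London Math. Soc.} {\bf 110} (2015), 721--754.

\bibitem{OS} S.~Oh and D.~Speyer, Links in the complex of weakly separated
collections, arXiv:1405.5191.

\bibitem{Pr} J.~Propp, The combinatorics of frieze patterns and Markoff numbers,
arXiv:math/0511633.

\bibitem{Sc} J.~Scott, Grassmannians and cluster algebras, {\sl Proc. London
Math. Soc.} {\bf 92} (2006), 345--380.

\bibitem{SW} D.~Speyer and L.~Williams, The positive Dressian equals the positive
tropical Grassmannian, arXiv:2003.10231.

\end{thebibliography}
\end{document}
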